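\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathcal M}
\newcommand{\Mmax}{\m_{\max}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Affine interpolation and Sturmian beta-shifts]{Affine interpolation
and the failure of typical periodic optimization for Sturmian beta-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang, Jenkinson, Xu \& Zhang proved that typical periodic optimization fails
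for Sturmian beta-shifts, and for the associated beta-transformations. We give
a short elementary proof of their theorem. On a Sturmian subshift, every
function of finitely many digits agrees with an affine function of those
digits, whose coefficients can be read off from the jumps of a step function.
The integral of an affine function against an invariant measure depends only
on the frequency of the digit $1$, so no cohomological equation has to be
solved. The argument also enlarges the open set of Lipschitz functions for
which the Sturmian measure is known to be the unique maximizing measure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A dynamical system has \emph{typical periodic optimization (TPO)}, in a given
function space, if each function in some open dense set has just one
maximizing measure, and this measure is carried by a periodic orbit (see
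\cite{Jen19} for a survey). Following experiments of Hunt \& Ott \cite{HO96},
Yuan \& Hunt \cite{YH99} conjectured that uniformly hyperbolic systems have
TPO in the Lipschitz class, and Contreras \cite{Con16} established this for
expanding maps. More recently, Huang, Jenkinson, Xu \& Zhang \cite{HJXZ1}
proved TPO for many shift spaces which are not of finite type, while Hao,
Huang, Jenkinson \& Li \cite{HHJL} proved it for the beta-transformation
$T_\beta$, and its upper version $U_\beta$, for almost every $\beta>1$.

The following theorem of Huang, Jenkinson, Xu \& Zhang \cite{HJXZ2} shows that
some beta-shifts behave differently. It provided the first shift spaces which
have specification and yet lack TPO.

\begin{thmstar}
Suppose that the beta-shift of $\beta>1$ has a Sturmian sequence as its
lexicographically largest point. Then the Sturmian measure is the only
maximizing measure throughout a non-empty open set of functions, and so TPO
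fails, in each of the following settings: Lipschitz functions on the
beta-shift, for any standard metric; and $\gamma$-H\"older functions on
$[0,1]$, for any $\gamma\in(0,1]$, with either $T_\beta$ or $U_\beta$ as the
dynamics.
\end{thmstar}

The proof in \cite{HJXZ2} passes through a computation of the Lipschitz
cohomology of Sturmian subshifts. The indicator function of each cylinder set
is decomposed using a coboundary for the circle rotation, these decompositions
are summed along a sequence of partitions, and the resulting transfer function
is shown to be Lipschitz and then extended to the beta-shift.

Our purpose is to give a proof in which all of these steps are replaced by one
interpolation formula (Lemma \ref{lem:affine}). It writes a function on the
Sturmian subshift, up to a constant, as a linear combination of the digit sums
$x_0+\cdots+x_{n-1}$. Such a combination is already defined on the whole
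beta-shift, and its integrals are explicit. We obtain the theorem for all the
parameters, metrics and H\"older exponents of \cite{HJXZ2}, with the same test
functions and a better constant. The second main result of \cite{HJXZ2}, on
general parameters $\beta$, is a separate matter and is not treated here.

\section{Statement of results}\label{sec:statement}

This section introduces the systems, gives quantitative versions of the above
theorem, and explains how the proof is related to earlier work.

\subsection{Notation}

Let $\sigma$ be the left shift on $\Sigma:=\{0,1\}^{\mathbb N_0}$, and
$\le_\lex$ the lexicographic order. For $\theta\in(0,1)$, the \emph{standard
metric} $d_\theta$ assigns distance $\theta^\ell$ to two sequences which first
differ at the index $\ell\ge0$. The least Lipschitz constant of a function $f$
for $d_\theta$ is denoted by $|f|_\theta$. Similarly, $|g|_\gamma$ denotes the
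least $\gamma$-H\"older constant of a function $g$ on $I:=[0,1]$. The spaces
$\lip(Y,d_\theta)$, for $Y\subseteq\Sigma$, and $C^{0,\gamma}(I)$ are normed
by adding the supremum norm to these seminorms.

For a Borel map $T:Z\to Z$, let $\m(Z,T)$ be the set of invariant Borel
probability measures, and let $\Mmax(T,f)$ consist of those which maximize the
integral of $f$. Fractional parts are written $\{s\}$, and
\[
  \Phi(x):=x_0,\qquad S_n(x):=x_0+\cdots+x_{n-1}\qquad(x\in\Sigma),
\]
with $S_0:=0$.

\subsection{Sturmian beta-shifts}\label{subsec:shifts}

Throughout, $\alpha\in(0,1)$ is irrational. Define $\bfa\in\Sigma$, and
$\bfb(s)\in\Sigma$ for $s\in[0,1)$, by
\[
  a_i:=\lceil(i+1)\alpha\rceil-\lceil i\alpha\rceil,\qquad
  \bfb(s)_i:=\lfloor s+(i+1)\alpha\rfloor-\lfloor s+i\alpha\rfloor .
\]
The \emph{Sturmian subshift} $X_\alpha$ is the orbit closure of $\bfa$, and
its elements are called \emph{Sturmian sequences}. The \emph{Sturmian measure}
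$\mu_\alpha$ is the image of Lebesgue measure under $\bfb$. The \emph{Sturmian
beta-shift} is
\[
  Y_\alpha:=\{x\in\Sigma:\sigma^jx\le_\lex\bfa\text{ for all }j\ge0\},
\]
and its parameter is the unique $\beta\in(1,2)$ with
$\sum_{i\ge0}a_i\beta^{-i-1}=1$.

Two classical facts show that these are the systems in the theorem of the
Introduction. Firstly, $X_\alpha$ is minimal \cite[Ch.~2]{Lothaire}. Secondly,
the largest point $x$ of the beta-shift of $\beta$ is an expansion of $1$ in
base $\beta$, and the beta-shift consists of the sequences all of whose shifts
are at most $x$ \cite{Par60}. So if $x\in X_\alpha$, then $\bfa$ lies in the
orbit closure of $x$, whence $\bfa\le_\lex x$. Lemma \ref{lem:coding} gives
the reverse inequality, so $x=\bfa$. The rest of the paper uses no quoted
results.

As in \cite{HJXZ2}, we consider the Lipschitz functions
\[
  \Psi:=d_\theta(\cdot,X_\alpha),\qquad F:=\Phi-\Psi
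\]
on $Y_\alpha$. We also set
\[
  K_\theta:=1+(1-\theta)^{-2}.
\]

\begin{thmx}[\textbf{Failure of TPO on the beta-shift}]\label{thm:A}
Let $\alpha\in(0,1)$ be irrational and $\theta\in(0,1)$. If
$f\in\lip(Y_\alpha,d_\theta)$ and $|f-F|_\theta<K_\theta^{-1}$, then
$\Mmax(\sigma,f)=\{\mu_\alpha\}$. The measure $\mu_\alpha$ has no atoms, so
TPO fails in $\lip(Y_\alpha,d_\theta)$.
\end{thmx}

We deduce this from the following inequality.

\begin{thmx}[\textbf{Stability inequality}]\label{thm:B}
Let $\alpha\in(0,1)$ be irrational and $\theta\in(0,1)$. For
$\nu\in\m(Y_\alpha,\sigma)$ put
$\Delta(\nu):=\int F\,d\mu_\alpha-\int F\,d\nu$. Then $\Delta(\nu)>0$ unless
$\nu=\mu_\alpha$, and
\begin{equation}\label{eq:main}
  \Bigl|\int g\,d\nu-\int g\,d\mu_\alpha\Bigr|
  \le K_\theta\,|g|_\theta\,\Delta(\nu)
  \qquad\text{for all }g\in\lip(Y_\alpha,d_\theta).
\end{equation}
\end{thmx}

In other words, the Wasserstein distance from $\nu$ to $\mu_\alpha$ is at most
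$K_\theta\Delta(\nu)$. These two theorems contain \cite[Thms.~A, C]{HJXZ2},
where the larger constant $1+2(1-\theta)^{-3}$ appears in place of $K_\theta$.

\subsection{Sturmian beta-transformations}

The maps $T_\beta,U_\beta:I\to I$ are given by
$T_\beta(t):=\beta t-\lfloor\beta t\rfloor$, and by $U_\beta(0):=0$ and
$U_\beta(t):=\beta t-\lceil\beta t\rceil+1$ for $t>0$. With $\beta$ the
parameter of $Y_\alpha$, let $\Lambda_\alpha$ be the closure of
$\{U_\beta^n(1):n\ge0\}$, and put
\[
  h(x):=\sum_{i\ge0}x_i\beta^{-i-1}\quad(x\in\Sigma),\qquad
  \widehat\mu_\alpha:=\mu_\alpha\circ h^{-1}.
\]
The next result is \cite[Thm.~E]{HJXZ2}, with an explicit radius.

\begin{thmx}[\textbf{Failure of TPO on the interval}]\label{thm:C}
Let $\alpha\in(0,1)$ be irrational, let $\beta$ be the parameter of
$Y_\alpha$, let $T\in\{T_\beta,U_\beta\}$, and let $\gamma\in(0,1]$. Put
$\theta:=\beta^{-\gamma}$ and
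\[
  \widehat F(t):=(\beta-1)t-\dist(t,\Lambda_\alpha)^\gamma,\qquad
  \eta:=(1-\beta^{-1})^\gamma\,\theta(1-\theta).
\]
Then $\widehat\mu_\alpha$ has no atoms, and is the only member of $\m(I,T)$
giving full measure to $\Lambda_\alpha$. If $\psi\in C^{0,\gamma}(I)$ and
$|\psi-\widehat F|_\gamma<\eta/K_\theta$, then
$\Mmax(T,\psi)=\{\widehat\mu_\alpha\}$. So TPO fails for $T$ in
$C^{0,\gamma}(I)$.
\end{thmx}

Theorems \ref{thm:A} and \ref{thm:C} together give the theorem of the
Introduction.

\subsection{The proof strategy, and earlier work}

As $s$ runs through $[0,1)$, each digit sum $S_n(\bfb(s))$ jumps exactly once,
by $1$, and no two of them jump at the same place. If $g$ depends on finitely
many digits, we can therefore match the jumps of $g\circ\bfb$, one at a time,
by those of an affine function $A=J_0+\sum_nJ_nS_n$. Then $g=A$ on $X_\alpha$.
The integral of $A$ is controlled by that of $\Phi$, and the error $g-A$ is
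controlled by $\Psi$.

The choice of $F$ and $\widehat F$, and the plan of absorbing a main term by
$\Phi$ and an error by $\Psi$, are due to \cite{HJXZ2}. So is the passage to
the interval through an averaged comparison of distances: our Lemma
\ref{lem:distance} is a case of \cite[Lem.~7.1]{HJXZ2}, with a shorter proof.
Inequalities of the type \eqref{eq:main} were used for periodic measures by
Bochi \& Zhang \cite{BZ15}. The maximal digit frequency on $Y_\alpha$ is well
known (see \cite[\S1.3]{BCH16}), and our proof of Lemma \ref{lem:max}
condenses the loop-counting argument of \cite[\S3]{HJXZ2} into an induction.

The existence of an affine interpolant also has precedents. O'Bryant
\cite[Thm.~1.1]{OB04} showed that the $k+1$ Sturmian words of length $k$ and
given slope are the vertices of a simplex of volume $1/k!$, and interpolation
over such simplices goes back to Hajek \cite{Haj85}. Series of jumps such as
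\eqref{eq:abel}, evaluated at $\bfb(s)$, are familiar from the theory of
devil's staircases (see e.g.~\cite{BS94}). Our contribution is to observe that
the coefficients of the interpolant decay geometrically, and that this gives
\eqref{eq:main} directly.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} contains two standard lemmas on digit sums. Theorems
\ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:stability}, and
Theorem \ref{thm:C} in Section \ref{sec:interval}.

\section{Preliminaries}\label{sec:prelim}

Here we compute the digit sums on $X_\alpha$, and bound them on $Y_\alpha$.

Since $\alpha$ is irrational, the points $c_n:=\lceil n\alpha\rceil-n\alpha$,
$n\ge1$, are distinct, and form a dense subset of $(0,1)$. The definitions of
$\bfa$ and $\bfb$ give, for $n\ge1$ and $s\in[0,1)$,
\begin{gather}
  S_n(\bfa)=\lceil n\alpha\rceil,\qquad
  S_n(\bfb(s))=\lfloor s+n\alpha\rfloor
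  =\lfloor n\alpha\rfloor+\ind_{[c_n,1)}(s),\label{eq:sums}\\
  \sigma\bfb(s)=\bfb(\{s+\alpha\}),\qquad
  \sigma^n\bfa=\bfb(\{n\alpha\}).\label{eq:shift}
\end{gather}

\begin{lem}\label{lem:coding}
The set $\bfb([0,1))$ is a dense subset of $X_\alpha$, and
$X_\alpha\subseteq Y_\alpha$. The measure $\mu_\alpha$ is $\sigma$-invariant,
has no atoms, and satisfies $\int\Phi\,d\mu_\alpha=\alpha$.
\end{lem}

\begin{proof}
By \eqref{eq:sums}, $\bfb$ is injective and right continuous, and
$\bfb(s)\to\bfa$ as $s\uparrow1$. The points $\{n\alpha\}$ are dense in
$[0,1)$, so by \eqref{eq:shift} the closure of $\bfb([0,1))$ is $X_\alpha$.
As $S_n(\bfb(s))\le S_n(\bfa)$ for all $n$, we have $\bfb(s)\le_\lex\bfa$ for
all $s$. Hence the forward invariant set $\bfb([0,1))$ lies in the closed set
$Y_\alpha$. Finally, $\mu_\alpha$ is invariant by \eqref{eq:shift}, has no
atoms because $\bfb$ is injective, and $\int\Phi\,d\mu_\alpha=1-c_1=\alpha$.
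\end{proof}

\begin{lem}\label{lem:max}
If $x\in Y_\alpha$ and $n\ge0$, then $S_n(x)\le\lceil n\alpha\rceil$. Hence
$\int\Phi\,d\nu\le\alpha$ for all $\nu\in\m(Y_\alpha,\sigma)$.
\end{lem}

\begin{proof}
We use induction on $n$. If $x$ and $\bfa$ share their first $n$ digits then
equality holds. Otherwise they first differ at an index $k-1$ with
$1\le k\le n$. As $x\le_\lex\bfa$, we have
$S_k(x)=S_k(\bfa)-1=\lfloor k\alpha\rfloor$, and so
\[
  S_n(x)=S_k(x)+S_{n-k}(\sigma^kx)
  \le\lfloor k\alpha\rfloor+\lceil(n-k)\alpha\rceil\le\lceil n\alpha\rceil .
\]
Integrating gives $n\int\Phi\,d\nu\le\lceil n\alpha\rceil$, and we let
$n\to\infty$.
\end{proof}

Since $\Psi$ vanishes on $X_\alpha$, these lemmas express $\Delta(\nu)$ as a
sum of two non-negative terms:
\begin{equation}\label{eq:Delta}
  \Delta(\nu)=\Bigl(\alpha-\int\Phi\,d\nu\Bigr)+\int\Psi\,d\nu .
\end{equation}

\section{Affine interpolation, and stability of the Sturmian measure}
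\label{sec:stability}

Theorems \ref{thm:A} and \ref{thm:B} both come from the following lemma.

\begin{lem}\label{lem:affine}
Let $g:Y_\alpha\to\R$ depend only on the first $k$ digits, with
$|g|_\theta\le1$. Then there are $J_0,\ldots,J_k\in\R$, with
$|J_n|\le\theta^{n-1}$ for $1\le n\le k$, such that $g$ agrees on $X_\alpha$
with
\[
  A:=J_0+\sum_{n=1}^kJ_nS_n .
\]
\end{lem}

\begin{proof}
The sums $S_1,\ldots,S_k$ determine the first $k$ digits. So by
\eqref{eq:sums}, $g\circ\bfb$ is a right continuous step function which can
jump only at the distinct points $c_1,\ldots,c_k$. Let $J_n$ be its jump at
$c_n$. None of $S_1\circ\bfb,\ldots,S_{n-1}\circ\bfb$ jumps at $c_n$, so
$\bfb(s)$ and $\bfb(c_n)$ share their first $n-1$ digits when $s$ is close to
$c_n$. Thus $|J_n|\le\theta^{n-1}$. Adding up the jumps gives
\[
  g(\bfb(s))-g(\bfb(0))=\sum_{n=1}^kJ_n\ind_{[c_n,1)}(s)
  =\sum_{n=1}^kJ_n\bigl(S_n(\bfb(s))-\lfloor n\alpha\rfloor\bigr).
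\]
So for a suitable $J_0$ we have $g=A$ on $\bfb([0,1))$, and hence on its
closure $X_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By scaling, it is enough to prove \eqref{eq:main} when $|g|_\theta\le1$. We
may also assume that $g$ depends on finitely many digits. Indeed, replacing
digits by $0$ preserves $Y_\alpha$, and the functions
$x\mapsto g(x_0\cdots x_{k-1}000\cdots)$ are $1$-Lipschitz and converge
uniformly to $g$.

Take $A$ from Lemma \ref{lem:affine}, and put
$\kappa:=\sum_{n\ge1}n\theta^{n-1}=(1-\theta)^{-2}$. Invariance gives
$\int S_n\,d\nu=n\int\Phi\,d\nu$, and likewise for $\mu_\alpha$, so
\begin{equation}\label{eq:drift}
  \Bigl|\int A\,d\nu-\int A\,d\mu_\alpha\Bigr|
  =\Bigl|\sum_{n=1}^knJ_n\Bigr|\Bigl(\alpha-\int\Phi\,d\nu\Bigr)
  \le\kappa\Bigl(\alpha-\int\Phi\,d\nu\Bigr).
\end{equation}
If $x$ and $y$ share their first $\ell$ digits, then
$|S_n(x)-S_n(y)|\le\max\{n-\ell,0\}$, so
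\[
  |A(x)-A(y)|\le\sum_{n>\ell}(n-\ell)\theta^{n-1}=\kappa\theta^\ell .
\]
Thus $|g-A|_\theta\le1+\kappa=K_\theta$. As $g-A$ vanishes on $X_\alpha$, it
follows that
\begin{equation}\label{eq:error}
  |g-A|\le K_\theta\Psi\qquad\text{on }Y_\alpha .
\end{equation}
Now \eqref{eq:drift}, \eqref{eq:error} and \eqref{eq:Delta} give
\eqref{eq:main}. If $\Delta(\nu)=0$, then \eqref{eq:main} shows that $\nu$ and
$\mu_\alpha$ agree on all cylinder sets, so $\nu=\mu_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\nu\in\m(Y_\alpha,\sigma)$ differ from $\mu_\alpha$. Theorem \ref{thm:B},
with $g:=f-F$, gives
\[
  \int f\,d\mu_\alpha-\int f\,d\nu
  \ge\bigl(1-K_\theta|f-F|_\theta\bigr)\Delta(\nu)>0 .
\]
So $\Mmax(\sigma,f)=\{\mu_\alpha\}$. Such functions $f$ form a non-empty open
set, and $\mu_\alpha$ has no atoms by Lemma \ref{lem:coding}, so TPO fails.
\end{proof}

\begin{rem}
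The function $u_n:=S_0+\cdots+S_{n-1}$ satisfies
$S_n=n\Phi+u_n\circ\sigma-u_n$. So for functions of finitely many digits,
Lemma \ref{lem:affine} also yields the cohomological decomposition of
\cite[Thm.~D]{HJXZ2}, the coefficient of $\Phi$ being $\sum_nnJ_n$.
\end{rem}

\section{Sturmian beta-transformations}\label{sec:interval}

It remains to carry Theorem \ref{thm:B} over to the interval. Let $\beta$,
$T$, $\gamma$, $\theta$ and $\eta$ be as in Theorem \ref{thm:C}, and put
$m:=1-\beta^{-1}$ and $\rho:=\dist(\cdot,\Lambda_\alpha)^\gamma$.

\subsection{Coding}

We have $h(\bfa)=1$ and $\beta h=\Phi+h\circ\sigma$. If $x,y\in\Sigma$ first
differ at the index $n-1$, and $x_{n-1}=1$, then
\begin{equation}\label{eq:difference}
  \beta^n\bigl(h(x)-h(y)\bigr)=1+h(\sigma^nx)-h(\sigma^ny).
\end{equation}
Moreover, exchanging the order of summation shows that
\begin{equation}\label{eq:abel}
  h(x)=(\beta-1)\sum_{n\ge1}S_n(x)\beta^{-n-1}.
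\end{equation}
These identities give the standard properties of the coding that we need.

\begin{lem}\label{lem:interval}
The map $h$ has the following properties.
\begin{enumerate}
\item[(i)] $h(Y_\alpha)\subseteq I$, and $|g\circ h|_\theta\le|g|_\gamma$ on
$Y_\alpha$ for all $g\in C^{0,\gamma}(I)$.
\item[(ii)] $\Lambda_\alpha=h(X_\alpha)\subseteq[m,1]$, and
$\widehat\mu_\alpha$ is a $T$-invariant measure on $\Lambda_\alpha$ without
atoms.
\item[(iii)] Each member of $\m(I,T)$ equals $\nu\circ h^{-1}$ for some
$\nu\in\m(Y_\alpha,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:abel} and Lemma \ref{lem:max}, $0\le h\le h(\bfa)=1$ on
$Y_\alpha$. So if $x,y\in Y_\alpha$ share their first $\ell$ digits, then
$|h(x)-h(y)|=\beta^{-\ell}|h(\sigma^\ell x)-h(\sigma^\ell y)|\le\beta^{-\ell}$,
and $|g(h(x))-g(h(y))|\le|g|_\gamma\theta^\ell$.

(ii) By \eqref{eq:abel} and \eqref{eq:sums},
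\[
  h(\bfb(s))=1-(\beta-1)\sum_{n\,:\,c_n>s}\beta^{-n-1}.
\]
So $h\circ\bfb$ is strictly increasing, with values in $[m,1)$. Hence
$\widehat\mu_\alpha$ has no atoms, and $h(X_\alpha)\subseteq[m,1]$. For
$x\in X_\alpha$ we have $\beta h(x)=x_0+h(\sigma x)$ with
$0<h(\sigma x)\le1$, so $U_\beta(h(x))=h(\sigma x)$. In particular
$U_\beta^n(1)=h(\sigma^n\bfa)$, so $\Lambda_\alpha=h(X_\alpha)$. If
$x=\bfb(s)$ then $h(\sigma x)<1$ by \eqref{eq:shift}, so also
$T_\beta(h(x))=h(\sigma x)$. Thus $\widehat\mu_\alpha$ is invariant under both
maps.

(iii) For $t\in I$ put $\pi(t)_i:=\beta T^i(t)-T^{i+1}(t)\in\{0,1\}$. The map
$\pi:I\to\Sigma$ is Borel, with $\pi\circ T=\sigma\circ\pi$ and
$h(\pi(t))=t$. If $\pi(t)>_\lex\bfa$, then \eqref{eq:difference} gives
$\beta^n(t-1)\ge1-h(\sigma^n\bfa)$ for some $n\ge1$. The right-hand side is
positive, since $\sigma^n\bfa=\bfb(\{n\alpha\})$, and this contradicts
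$t\le1$. So $\pi(t)\le_\lex\bfa$ for all $t$, and therefore
$\pi(I)\subseteq Y_\alpha$. Given $\widehat\nu\in\m(I,T)$, take
$\nu:=\widehat\nu\circ\pi^{-1}$.
\end{proof}

\subsection{Comparison of distances}

The next lemma bounds the symbolic penalty $\Psi$, on average, by the penalty
$\rho$ on the interval.

\begin{lem}\label{lem:distance}
Every $\nu\in\m(Y_\alpha,\sigma)$ satisfies
$\eta\int\Psi\,d\nu\le\int\rho\circ h\,d\nu$.
\end{lem}

\begin{proof}
Write $D(x):=\dist(h(x),\Lambda_\alpha)$, so that $\rho\circ h=D^\gamma$.
Given $x\in Y_\alpha\setminus X_\alpha$, choose $z\in X_\alpha$ with
$|h(x)-h(z)|=D(x)$. Let $n-1$ be the first index at which $x$ and $z$ differ,
so that $\theta\Psi(x)\le\theta^n$. By \eqref{eq:difference}, together with
$h\le1$ on $Y_\alpha$ and $h(X_\alpha)=\Lambda_\alpha\subseteq[m,1]$,
\[
  \beta^nD(x)\ge\min\{h(\sigma^nx),h(\sigma^nz)\}\ge m-D(\sigma^nx).
\]
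Thus $m\beta^{-n}\le D(x)+\beta^{-n}D(\sigma^nx)$. As $t\mapsto t^\gamma$ is
subadditive, we obtain
\[
  m^\gamma\theta\,\Psi(x)\le D(x)^\gamma+\theta^nD(\sigma^nx)^\gamma
  \le\sum_{j\ge0}\theta^jD(\sigma^jx)^\gamma .
\]
The inequality between the outer terms is trivial on $X_\alpha$, so it holds
on all of $Y_\alpha$. Integrating it, and using the invariance of $\nu$,
proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}
By Lemma \ref{lem:interval}(ii), $\widehat\mu_\alpha$ is invariant, has no
atoms, and is carried by $\Lambda_\alpha$. Let $\widehat\nu\in\m(I,T)$ differ
from $\widehat\mu_\alpha$, and write $\widehat\nu=\nu\circ h^{-1}$ as in Lemma
\ref{lem:interval}(iii). Then $\nu\ne\mu_\alpha$, so $\Delta(\nu)>0$.

Integrating $\beta h=\Phi+h\circ\sigma$ gives
$(\beta-1)\int t\,d\widehat\nu(t)=\int\Phi\,d\nu$, and likewise for
$\widehat\mu_\alpha$. So by Lemma \ref{lem:distance}, \eqref{eq:Delta} and
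$\eta\le1$,
\[
  \int\widehat F\,d\widehat\mu_\alpha-\int\widehat F\,d\widehat\nu
  =\Bigl(\alpha-\int\Phi\,d\nu\Bigr)+\int\rho\circ h\,d\nu
  \ge\eta\,\Delta(\nu).
\]
Applying Theorem \ref{thm:B} to $(\psi-\widehat F)\circ h$, and using Lemma
\ref{lem:interval}(i), we find that
\[
  \int\psi\,d\widehat\mu_\alpha-\int\psi\,d\widehat\nu
  \ge\bigl(\eta-K_\theta|\psi-\widehat F|_\gamma\bigr)\Delta(\nu)>0 .
\]
Hence $\Mmax(T,\psi)=\{\widehat\mu_\alpha\}$. As
$\widehat F\in C^{0,\gamma}(I)$, such functions $\psi$ form a non-empty open
set, so TPO fails.

Finally, suppose that $\widehat\nu(\Lambda_\alpha)=1$. Then
$\int\Psi\,d\nu=0$ by Lemma \ref{lem:distance}, so $\nu(X_\alpha)=1$. As
$S_n\ge\lfloor n\alpha\rfloor$ on $X_\alpha$ for all $n$, it follows that
$\int\Phi\,d\nu\ge\alpha$. By \eqref{eq:Delta}, this contradicts
$\Delta(\nu)>0$.
\end{proof}

\end{document}
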